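\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Density-dependent viscosities in exterior domains]{A short proof of well-posedness for the 3-D compressible Navier--Stokes equations with density-dependent viscosities in exterior domains with far-field vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Zhong proved the local existence and uniqueness of regular solutions with far-field vacuum to the three-dimensional compressible Navier--Stokes equations in an exterior domain, for viscosities proportional to $\rho^\delta$, $0<\delta<1$, and Navier-slip boundary conditions. We give a short proof of their theorem. The unbounded coefficient $\rho^{\delta-1}$ differs from a smooth, time-independent weight by an $H^3$ function. The problem therefore reduces to one transport equation in $H^3$ and one autonomous self-adjoint parabolic equation, and a single contraction solves it. No approximation by non-vacuum flows and no conormal estimates are needed.
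\end{abstract}

\maketitle

\section{Introduction and Main Theorems}

The density $\rho$ and the velocity $u$ of a viscous isentropic gas in three dimensions obey
\begin{equation}\label{ns}
\left\{
\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&\rho(u_t+u\cdot\nabla u)+\nabla (A\rho^\gamma)=\dv\big(\rho^\delta Q(u)\big),
\end{aligned}
\right.
\end{equation}
where $Q(u)=\alpha\big(\nabla u+(\nabla u)^T\big)+\beta(\dv u)\,\mathbb I_3$ and
\begin{equation}\label{par}
A>0,\quad\gamma>1,\quad 0<\delta<1,\quad \alpha>0,\quad 2\alpha+3\beta\ge0 .
\end{equation}
Power laws for the viscosities are suggested by kinetic theory \cite{CC}. We write
\[
Lu=-\dv Q(u)=-\alpha\Delta u-(\alpha+\beta)\nabla\dv u
\]
and note that $\alpha+\beta>0$.

\medskip
\noindent{\bf Problem Setting:}

The gas fills an exterior domain $\Omega=\R^3\setminus\bar U$, where $U$ is bounded and smooth. We prescribe
\begin{equation}\label{ic}
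(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad (\rho,u)\to(0,0)\ \text{ as }|x|\to\infty,
\end{equation}
and the Navier-slip condition
\begin{equation}\label{bc}
u\cdot n=0,\qquad (\curl u\times n+Ku)_\tau=0\qquad\text{on }\partial\Omega .
\end{equation}
Here $n$ is the outward unit normal, the subscript $\tau$ denotes the tangential part, and $K$ is a smooth symmetric matrix on $\partial\Omega$.

If $u\cdot n=0$ and $e$ is a tangent vector, then $n\cdot\partial_eu=-u\cdot\partial_en$. Hence, with $S(u)=\frac12(\nabla u+(\nabla u)^T)$,
\[
(\curl u\times n)\cdot e=\partial_nu\cdot e+u\cdot\partial_en,\qquad
2S(u)n\cdot e=\partial_nu\cdot e-u\cdot\partial_en .
\]
The second fundamental form is symmetric. So both \eqref{bc} and Navier's original condition $u\cdot n=0$, $(S(u)n+\vartheta u)_\tau=0$ can be written as
\begin{equation}\label{bc2}
u\cdot n=0,\qquad(\partial_nu+\Lambda u)_\tau=0\qquad\text{on }\partial\Omega,
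\end{equation}
with $\Lambda$ smooth and symmetric. We use only the form \eqref{bc2}.

Function spaces are taken over $\Omega$ unless stated otherwise. We put $\|f\|_k=\|f\|_{H^k}$ and
\[
D^1=\{f\in L^6:\nabla f\in L^2\},\qquad D^{k,q}=\{f\in L^1_{loc}:\nabla^kf\in L^q\},\qquad D^k=D^{k,2}\ \ (k\ge2).
\]
For a space $Z$ we abbreviate $L^q_TZ=L^q(0,T;Z)$ and $C_TZ=C([0,T];Z)$.

\medskip
\noindent{\bf Background:}

For constant viscosities, the local theory goes back to Nash \cite{Nash} in the absence of vacuum; for data with vacuum see Cho--Choe--Kim \cite{CCK}. Cai--Li--L\"u \cite{CLL} obtained global solutions of small energy in exterior domains with slip. For viscosities that vanish with the density, Li--Pan--Zhu constructed local classical solutions with vacuum when $\delta=1$ \cite{LPZ1} and for a range of $\delta>1$ \cite{LPZ2}.

The Cauchy problem for $0<\delta<1$ was solved by Xin--Zhu \cite{XZ}, who worked with the unknown $\rho^{\delta-1}$ and its gradient. Liu--Zhong \cite{LZ} extended this theory to \eqref{ns}--\eqref{bc}, and theirs is the theorem reproved here. Both papers enlarge the system, iterate for densities bounded away from zero, prove weighted estimates independent of the lower bound, and then let that bound tend to zero. The recent local theory of Chen--Zhang--Zhu \cite{CZZ} also passes through approximate problems.

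Li--L\"u--Yuan \cite{LLY} have since treated the exterior problem in a different class. They obtain strong solutions, one derivative less regular than those of \cite{LZ}, and they allow further values of $(\gamma,\delta)$ and any sign of $K$. Their construction uses uniform estimates for non-vacuum flows in expanding annuli.

\medskip
\noindent{\bf Key Difficulties and Strategies:}

After division by $\rho$, the viscous term in the momentum equation has principal part $hLu$, where $h=\rho^{\delta-1}$. This coefficient causes three difficulties.

(i) \emph{It is unbounded.} We mollify $h_0=\rho_0^{\delta-1}$ once and obtain a smooth weight $m$, equal to $1$ near $\partial\Omega$, with bounded derivatives of every positive order and with $h_0-m\in H^3$. The difference $h-m$ then solves an ordinary transport equation in $H^3$. It determines the pressure as well, so no other density variable is required.

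(ii) \emph{It has only three derivatives.} An elliptic estimate for $hu$ therefore cannot reach $h\nabla^4u$, which is why conormal estimates are used in \cite{LZ}. We apply the usual elliptic estimate to $mu$. This field satisfies the same boundary condition as $u$, and $m$ can be differentiated as often as we wish.

(iii) \emph{It depends on the solution.} The function $h-h_0$ is $O(t)$ in the algebra $H^2$, so we may replace $hL$ by $h_0L$. Up to a first-order term with bounded coefficients, $h_0L$ is self-adjoint in $L^2(h_0\,dx)$. The parabolic estimates then come from the spectral theorem.

Several ingredients are borrowed. The unknown $h$, and the idea of applying elliptic estimates to a weighted velocity, come from \cite{XZ}. The space $L^2(h_0\,dx)$ is a time-independent version of the multipliers $hu_t$ and $hu_{tt}$ of \cite{LZ}. Negative powers of the initial density serve as weights in Li--Xin \cite{LX}, and smoothing a Lipschitz weight is familiar from the regularized distance \cite{Stein}. The boundary terms are absorbed by a local trace inequality, as in \cite{LLY}. Freezing coefficients at $t=0$ is classical (see \cite{Sol,Dan}), as is bounding iterates in a high norm while contracting in a low one \cite{Majda}. Our contribution is the splitting $h=m+(h-m)$, which makes these standard tools sufficient.

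\medskip
\noindent{\bf Main Results:}

The solution class is that of \cite{LZ}.

\begin{defn}\label{def}
A pair $(\rho,u)$ is a regular solution of \eqref{ns}--\eqref{bc} on $[0,T]$ if it satisfies \eqref{ns} in distributions, satisfies \eqref{ic} and \eqref{bc}, and
\begin{align*}
(i)\ \ &\rho>0,\quad \rho^{\gamma-1}\in C_TH^3,\quad \nabla\rho^{\delta-1}\in L^\infty_T(D^1\cap D^2);\\
(ii)\ \ &u\in C_TH^3\cap L^2_TD^4,\quad u_t\in C_TH^1\cap L^2_TD^2,\quad \rho^{\frac{\delta-1}{2}}\nabla u_t\in L^\infty_TL^2,\\
&\rho^{\delta-1}\nabla u\in L^\infty_TH^2\cap L^2_T(D^1\cap D^3),\quad \rho^{\delta-1}\nabla^2u\in C_TH^1\cap L^2_TD^2 .
\end{align*}
\end{defn}

The initial value of $u_t$ dictated by \eqref{ns} is
\begin{equation}\label{u1}
u_1=-u_0\cdot\nabla u_0-\frac{A\gamma}{\gamma-1}\nabla\rho_0^{\gamma-1}-\rho_0^{\delta-1}Lu_0+\frac{\delta}{\delta-1}Q(u_0)\nabla\rho_0^{\delta-1}.
\end{equation}

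\begin{thm}\label{main}
Assume \eqref{par}. Suppose that
\begin{equation}\label{data}
\rho_0>0,\qquad(\rho_0^{\gamma-1},u_0)\in H^3,\qquad\nabla\rho_0^{\delta-1}\in D^1\cap D^2,
\end{equation}
that the functions
\begin{equation}\label{comp}
g_1=\rho_0^{\delta-1}\nabla u_0,\qquad g_2=\rho_0^{\delta-1}Lu_0,\qquad g_3=\rho_0^{\delta-1}\nabla g_2
\end{equation}
belong to $L^2$, and that the data are compatible with the boundary conditions:
\begin{equation}\label{bcomp}
u_0\text{ satisfies \eqref{bc}},\qquad u_1\cdot n=0\ \text{ on }\partial\Omega .
\end{equation}
Then for some $T=T_*>0$ the problem \eqref{ns}--\eqref{bc} has exactly one regular solution on $[0,T]$. This solution satisfies
\begin{equation}\label{reg}
\begin{aligned}
&\rho^{\frac{\delta-1}{2}}u_{tt}\in L^2_TL^2,\qquad \rho^{\delta-1}\nabla^2u_t\in L^2_TL^2,\qquad\nabla\rho^{\delta-1}\in C_T(D^1\cap D^2),\\
&\rho^{1-\delta}\in L^\infty_T(D^{1,6}\cap D^{2,3}\cap D^3),\qquad \rho^{-1}\nabla\rho\in L^\infty_T(L^\infty\cap L^6\cap D^{1,3}\cap D^2).
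\end{aligned}
\end{equation}
It is a strong solution: $\rho\in C^1([0,T]\times\bar\Omega)$ and \eqref{ns} holds almost everywhere. If $\gamma\le2$, then also $\rho\in C_TH^3$.
\end{thm}

\begin{rmk}
Theorem \ref{main} contains the main theorem of \cite{LZ}. Compatibility with the boundary conditions is assumed there without being written out. The conditions \eqref{bcomp} add nothing to it, since they follow from $u\in C_TH^3$ and $u_t\in C_TH^1$ whenever a regular solution exists.
\end{rmk}

\begin{rmk}
Three hypotheses of \cite{LZ} are not used: that $\nabla\rho_0^{(\delta-1)/2}\in L^4$, that $U$ is simply connected, and that $K$ is nonnegative or small.
\end{rmk}

\noindent{\bf Structure of the Paper:}

Section \ref{s2} recalls four classical linear facts, none of which involves vacuum or an unbounded coefficient. Section \ref{s3} contains the proof. We build the weight and reformulate the problem in \S\ref{s31}, solve the linear problems in \S\ref{s32}, and estimate the nonlinear term in \S\ref{s33}. The contraction is carried out in \S\ref{s34}, and \S\ref{s35} returns to the variables $(\rho,u)$.

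\section{Preliminaries}\label{s2}

Throughout, $0<T\le1$, and constants do not depend on $T$. Let $B_s$ be the ball of radius $s$ about the origin, and let $\Omega_s=\Omega\cap B_s$. Fix $r$ with $\bar U\subset B_{r-1}$, and fix a smooth function $0\le\zeta\le1$ which vanishes on $B_r$ and equals $1$ outside $B_{2r}$. To extend functions from $\Omega$ to $\R^3$ we use Stein's operator \cite[Chapter VI]{Stein}, which is bounded on every $H^k$.

We use the Sobolev embeddings, the product estimates
\[
\|fg\|_k\le C\|f\|_2\|g\|_k\quad(k\le2),\qquad\|fg\|_3\le C\|f\|_3\|g\|_3,
\]
and the trace inequality
\begin{equation}\label{trace}
\|f\|_{L^2(\partial\Omega)}^2\le\varepsilon\|\nabla f\|_{L^2}^2+C_\varepsilon\|f\|_{L^2(\Omega_r)}^2 .
\end{equation}
We also use that, for $s\in\R$ and $c>0$, the map $f\mapsto(1+f)^s-1$ from $\{f\in H^3:1+f\ge c\}$ to $H^3$ is continuous and bounded on bounded sets.

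The first lemma follows, after extension, from the inequality $\frac{d}{dt}\|f\|_{H^2}^2\le2\|f\|_{H^3}\|f_t\|_{H^1}$ on $\R^3$; see \cite[Chapter 1]{LM}.

\begin{lem}\label{time}
If $f\in L^2_TH^3$ and $f_t\in L^2_TH^1$, then $f\in C_TH^2$ and
\[
\|f\|_{L^\infty_TH^2}\le C\big(\|f(0)\|_2+\|f\|_{L^2_TH^3}+\|f_t\|_{L^2_TH^1}\big).
\]
\end{lem}

\begin{lem}\label{transport}
Let $k\in\{1,3\}$, $\eta_0\in H^k$ and $G\in L^1_TH^k$. Let $v\in L^2_TH^4$ with $v\cdot n=0$ on $\partial\Omega$. Then
\[
\eta_t+v\cdot\nabla\eta=(1-\delta)\eta\dv v+G,\qquad\eta(0)=\eta_0,
\]
has a unique solution $\eta\in C_TH^k$, and
\[
\|\eta\|_{L^\infty_TH^k}\le C\exp\big(C\|v\|_{L^1_TH^4}\big)\big(\|\eta_0\|_k+\|G\|_{L^1_TH^k}\big).
\]
\end{lem}

\begin{proof}
On $\R^3$ and without the term $\eta\dv v$, this is \cite[Theorems 3.14 and 3.19]{BCD}. Multiplication by $\dv v$ has norm at most $C\|v\|_4$ on $H^k$, so that term is included by Duhamel's formula. On $\Omega$, extend $v$, $\eta_0$ and $G$, solve, and restrict. Uniqueness follows from the $L^2$ energy estimate, which has no boundary term because $v\cdot n=0$.
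\end{proof}

The next lemma is the standard maximal regularity of a self-adjoint operator bounded from below. The spectral theorem reduces it to scalar ordinary differential equations; see also \cite[Chapters 3 and 4]{LM}.

\begin{lem}\label{abstract}
Let $\cV\subset\cH$ be Hilbert spaces with dense and continuous embedding. Let $a$ be a bounded symmetric bilinear form on $\cV$ with $a(v,v)\ge c\|v\|_\cV^2-C\|v\|_\cH^2$ for some $c>0$. For $z_0\in\cV$ and $g\in L^2_T\cH$ there is $z\in C_T\cV$ with $z_t\in L^2_T\cH$ and $z(0)=z_0$ such that, for almost every $t$,
\[
a(z,y)=(g-z_t,y)_\cH\quad\text{for all }y\in\cV .
\]
Moreover, $\|z\|_{L^\infty_T\cV}+\|z_t\|_{L^2_T\cH}\le C(\|z_0\|_\cV+\|g\|_{L^2_T\cH})$.
\end{lem}

Finally we recall the regularity theory of $L$. Put $\Sigma(w)=\alpha\nabla w+(\alpha+\beta)(\dv w)\,\mathbb I_3$, where $(\nabla w)_{ij}=\partial_jw_i$. Then $Lw=-\dv\Sigma(w)$ and $\Sigma(w):\nabla w\ge\alpha|\nabla w|^2$. Define the symmetric form
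\[
b(w,y)=\int_\Omega\Sigma(w):\nabla y+\alpha\int_{\partial\Omega}\Lambda w\cdot y .
\]
If $w\in H^2$ satisfies \eqref{bc2}, and $y\in H^1$ has $y\cdot n=0$, then $b(w,y)=\int_\Omega Lw\cdot y$. Let $\cT$ be the set of such $y$ with bounded support.

\begin{lem}\label{elliptic}
Let $k\ge0$ and $g\in H^k$. Suppose that $\nabla w\in L^2$, that $w\cdot n=0$ on $\partial\Omega$, and that $b(w,y)=\int_\Omega g\cdot y$ for all $y\in\cT$. Then $Lw=g$, $w$ satisfies \eqref{bc2}, and
\[
\|\nabla w\|_{k+1}\le C\big(\|g\|_k+\|\nabla w\|_{L^2}+\|w\|_{L^2(\Omega_{3r})}\big).
\]
\end{lem}

\begin{proof}
The classical local theory of strongly elliptic systems \cite{Nir,ADN} gives $w\in H^{k+2}(\Omega_{2r})$, with norm bounded by the right-hand side. To see that it applies, flatten the boundary and expand $w$ in an orthonormal frame containing $n$. The constraint $w\cdot n=0$ becomes the vanishing of one component, which tangential difference quotients preserve. The principal part of $b$ is pointwise coercive, and the boundary integral is of lower order. Integration by parts now gives $Lw=g$ and \eqref{bc2}.

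It follows that $L(\zeta w)\in H^k(\R^3)$. Thus $f=\partial_j(\zeta w)$ satisfies $f\in L^2(\R^3)$ and $Lf\in H^{k-1}(\R^3)$, with the same bound. Since $\alpha|\xi|^2|\hat f|\le|\widehat{Lf}|$, we conclude that $f\in H^{k+1}(\R^3)$, again with the same bound.
\end{proof}

\section{Existence of Regular Solutions}\label{s3}

\subsection{Reformulation}\label{s31}

Set
\[
h=\rho^{\delta-1},\qquad h_0=\rho_0^{\delta-1},\qquad p=\frac{\gamma-1}{1-\delta}>0,
\]
so that $\rho^{\gamma-1}=h^{-p}$. Since $\rho_0$ is bounded, $\inf h_0>0$. Since $\nabla h_0\in L^6$ and $\nabla^2h_0\in H^1\subset L^6$, we have $\nabla h_0\in L^\infty$.

\begin{lem}\label{weight}
There is $m\in C^\infty(\R^3)$, equal to $1$ near $\bar U$, such that
\[
\inf m>0,\qquad\nabla^jm\in L^\infty\ \ (j\ge1),\qquad h_0-m\in H^3,\qquad m^{-p}\in H^3 .
\]
\end{lem}

\begin{proof}
The function $\tilde h=\zeta h_0+1-\zeta$ on $\R^3$ has a positive lower bound, $\nabla\tilde h\in L^\infty$, $\nabla^2\tilde h\in H^1(\R^3)$, and $h_0-\tilde h\in H^3$. Let $\omega\ge0$ be an even mollifier supported in $B_1$, and put $m=\omega*\tilde h$. Then $m=1$ on $B_{r-1}$, $\inf m>0$, and all derivatives of $m$ of positive order are bounded.

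The first moments of $\omega$ vanish, so Taylor's formula gives $\|f-\omega*f\|_{L^2}\le C\|\nabla^2f\|_{L^2}$ on $\R^3$. Applied to $\tilde h$ and $\nabla\tilde h$, this yields $\tilde h-m\in H^1$. Clearly $\nabla^2(\tilde h-m)\in H^1$ too, so $h_0-m\in H^3$.

In particular $h_0-m$ is bounded, so $h_0$ and $m$ are comparable and $m^{-p}\le C\rho_0^{\gamma-1}\in L^2$. Finally,
\begin{equation}\label{powers}
|\nabla^jm^s|\le C_{j,s}\,m^s\qquad(j\ge0,\ s\in\R),
\end{equation}
which gives $m^{-p}\in H^3$.
\end{proof}

The weight $m$ is now fixed. We call a function $h>0$ on $\Omega$ \emph{$M$-admissible} if
\[
\|h-m\|_3+\|1/h\|_{L^\infty}\le M .
\]
The function $h_0$ is admissible for some $M$. From now on $C$ may depend on $m$ and $h_0$, and $C_M$ may depend on $M$ as well.

If $h$ is $M$-admissible, then $h/m$ and $m/h$ are bounded, and $\|h/m-1\|_3\le C_M$ by \eqref{powers}. Also $\nabla h=\nabla m+\nabla(h-m)\in W^{2,\infty}+H^2$. Hence, for each fixed $s\in\R$,
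\begin{equation}\label{mult}
\|(h/m)^sf\|_k\le C_M\|f\|_k\quad(k\le3),\qquad\|f\,\nabla h\|_k\le C_M\|f\|_k\quad(k\le2).
\end{equation}

For $k\ge1$ let $X^k$ be the Hilbert space of vector fields with
\[
\|v\|_{X^k}^2=\|v\|_{L^2}^2+\|m\nabla v\|_{k-1}^2<\infty .
\]
By \eqref{powers} we have $\|v\|_k\le C\|v\|_{X^k}$, and $\|m\nabla^2v\|_{k-2}\le C\|v\|_{X^k}$ when $k\ge2$. We also set
\[
\cH=L^2(\Omega;h_0\,dx),\qquad\cV=\{v\in\cH\cap X^1:\ v\cdot n=0\text{ on }\partial\Omega\},
\]
and note that $\|f\|_{L^2}\le C\|f\|_\cH\le C\|mf\|_{L^2}$.

Define
\[
\cA v=-h_0^{-1}\dv\big(h_0^2\Sigma(v)\big)=h_0Lv-2\Sigma(v)\nabla h_0
\]
and
\begin{equation}\label{F}
F(h,v)=(h_0-h)Lv-v\cdot\nabla v+\frac{\delta}{\delta-1}Q(v)\nabla h-2\Sigma(v)\nabla h_0+\frac{A\gamma}{1-\delta}\,h^{-p-1}\nabla h .
\end{equation}
Multiply the first equation of \eqref{ns} by $(\delta-1)\rho^{\delta-2}$ and the second by $\rho^{-1}$. For positive $C^1$ densities, the problem becomes
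\begin{equation}\label{ref}
\left\{
\begin{aligned}
&h_t+u\cdot\nabla h=(1-\delta)h\dv u,\\
&u_t+\cA u=F(h,u),\\
&(h,u)|_{t=0}=(h_0,u_0),\qquad u\text{ satisfies \eqref{bc2}},
\end{aligned}
\right.
\end{equation}
and \eqref{u1} becomes $u_1=F(h_0,u_0)-\cA u_0$.

We call $(h,v)$ an \emph{$M$-pair} on $[0,T]$ if $v\cdot n=0$ on $\partial\Omega$,
\begin{equation}\label{heq}
h_t+v\cdot\nabla h=(1-\delta)h\dv v,\qquad h(0)=h_0,
\end{equation}
every $h(t)$ is $M$-admissible, and $\|v\|_{L^\infty_TX^3}+\|v\|_{L^2_TH^4}\le M$. For such a pair, \eqref{heq} and \eqref{mult} give
\begin{equation}\label{small}
\|h_t\|_{L^\infty_TH^2}\le C_M,\qquad\|h-h_0\|_{L^\infty_TH^2}\le C_MT .
\end{equation}

\begin{thm}\label{refthm}
Let $u_0\in X^3$ satisfy \eqref{bc2}, and let $u_1\in\cV$. Then for some $T=T_*\in(0,1]$ and some $M$, the problem \eqref{ref} has a solution which is an $M$-pair and satisfies
\begin{equation}\label{refreg}
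h-m\in C_TH^3,\quad u\in C_TX^3\cap L^2_TX^4,\quad u_t\in C_T\cV\cap L^2_TX^2,\quad u_{tt}\in L^2_T\cH .
\end{equation}
It is the only solution that has $u_t\in L^2_TL^2$ and is an $M'$-pair for some $M'$.
\end{thm}

\subsection{Linearization}\label{s32}

Given a velocity $v$, we shall find $h$ from \eqref{heq} and then a new velocity $u$ from $u_t+\cA u=F(h,v)$. We use the norms
\[
\|v\|_{Y_T}=\|v\|_{L^\infty_TX^1}+\|v\|_{L^2_TX^2},\qquad
\|v\|_{E_T}=\|v\|_{L^\infty_TX^3}+\|v\|_{L^2_TX^4}+\|v_t\|_{Y_T}.
\]
By Lemma \ref{time} applied to $m\nabla v$, every $v\in E_T$ lies in $C_TX^3$.

\begin{lem}\label{hlem}
Let $\|v\|_{E_T}\le R$ and $v\cdot n=0$ on $\partial\Omega$. Then \eqref{heq} has a unique solution with $h-m\in C_TH^3$, and $(h,v)$ is an $M$-pair with $M$ depending only on $R$.
\end{lem}

\begin{proof}
For $\eta=h-m$, equation \eqref{heq} is the equation of Lemma \ref{transport} with
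\[
\eta_0=h_0-m,\qquad G=(1-\delta)m\dv v-v\cdot\nabla m,\qquad\|G\|_3\le C\|v\|_{X^4}.
\]
This gives the solution and the bound on $\|h-m\|_3$. The flow of $v$ maps $\bar\Omega$ onto itself, and integrating \eqref{heq} along it gives $h\ge e^{-CR}\inf h_0$.
\end{proof}

The form associated with $\cA$ is
\[
a(v,y)=\int_\Omega h_0^2\,\Sigma(v):\nabla y+\alpha\int_{\partial\Omega}h_0^2\,\Lambda v\cdot y .
\]
Indeed, if $v\in H^2$ satisfies \eqref{bc2}, then $a(v,y)=\int_\Omega h_0\,\cA v\cdot y$ for all $y\in\cT$. The next lemma takes the place of the conormal estimates.

\begin{lem}\label{Alem}
Let $k\in\{0,1,2\}$ and $f\in H^k$. Suppose that $v\in X^1$, that $v\cdot n=0$ on $\partial\Omega$, and that $a(v,y)=\int_\Omega h_0f\cdot y$ for all $y\in\cT$. Then $v\in X^{k+2}$, $\cA v=f$, $v$ satisfies \eqref{bc2}, and
\[
\|v\|_{X^{k+2}}\le C\big(\|f\|_k+\|v\|_{X^1}\big).
\]
\end{lem}

\begin{proof}
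Replacing $y$ by $h_0^{-2}y$ gives $b(v,y)=\int_\Omega h_0^{-1}\big(f+2\Sigma(v)\nabla h_0\big)\cdot y$. Since $m=1$ near $\partial\Omega$, the field $w=mv$ satisfies $b(w,y)=\int_\Omega g\cdot y$ for all $y\in\cT$, where
\[
g=\frac{m}{h_0}\big(f+2\Sigma(v)\nabla h_0\big)+[L,m]v .
\]
The commutator $[L,m]$ is a first-order operator whose coefficients are derivatives of $m$ of order one and two.

Suppose that $v\in X^{j+1}$ for some $0\le j\le k$. By \eqref{mult}, $\|g\|_j\le C(\|f\|_j+\|v\|_{j+1})$. Moreover $\|\nabla w-m\nabla v\|_{j+1}\le C\|v\|_{j+1}$. Lemma \ref{elliptic} therefore gives the equation, the boundary condition, and
\[
\|v\|_{X^{j+2}}\le C\big(\|f\|_j+\|v\|_{X^{j+1}}\big).
\]
Induction on $j$ completes the proof.
\end{proof}

We now consider the autonomous problem
\begin{equation}\label{lin}
z_t+\cA z=g,\qquad z(0)=z_0,\qquad z\text{ satisfies \eqref{bc2}}.
\end{equation}

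\begin{lem}\label{linlem}
{\rm(i)} If $z_0\in\cV$ and $g\in L^2_T\cH$, then \eqref{lin} has exactly one solution with $z\in L^2_TH^2$ and $z_t\in L^2_TL^2$. It lies in $C_T\cV$ and satisfies
\[
\|z\|_{Y_T}+\|z_t\|_{L^2_T\cH}\le C\big(\|z_0\|_\cV+\|g\|_{L^2_T\cH}\big).
\]

{\rm(ii)} Let $g\in L^2_TH^2$ and $g_t\in L^2_T\cH$. Let $z_0\in X^3$ satisfy \eqref{bc2}, and suppose that $z_1=g(0)-\cA z_0\in\cV$. Then \eqref{lin} has a solution $z\in E_T$ with $z_t\in C_T\cV$, $z_{tt}\in L^2_T\cH$ and
\[
\|z\|_{E_T}\le C_0\big(\|z_0\|_{X^3}+\|z_1\|_\cV+\|g\|_{L^2_TH^2}+\|g_t\|_{L^2_T\cH}\big),
\]
where $C_0$ is independent of $T$, $z_0$ and $g$.
\end{lem}

\begin{proof}
(i) The space $\cV$ contains $C_c^\infty(\Omega)$, so it is dense in $\cH$. Since $h_0$ and $m$ are comparable, \eqref{trace} shows that $a$ satisfies the hypotheses of Lemma \ref{abstract}. Take $z$ from that lemma, and apply Lemma \ref{Alem} with $k=0$ and $f=g-z_t$. This gives existence and the estimate.

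If $z$ is the difference of two solutions, multiply its equation by $z/h_0$ to get
\[
\frac12\frac{d}{dt}\int_\Omega\frac{|z|^2}{h_0}+b(z,z)=2\int_\Omega\frac{z}{h_0}\cdot\Sigma(z)\nabla h_0 .
\]
By \eqref{trace} and Young's inequality, $\frac{d}{dt}\int_\Omega|z|^2/h_0\le C\int_\Omega|z|^2/h_0$. Hence $z=0$.

(ii) Let $w$ be the solution from (i) with initial value $z_1$ and right-hand side $g_t$. Put $z=z_0+\int_0^tw\,ds$. Then $z\in C_TX^2$ satisfies \eqref{bc2}, and integrating the equation for $w$ gives $z_t+\cA z=g$. Part (i) bounds $\|z_t\|_{Y_T}$, and hence $\|z\|_{L^\infty_TX^2}$.

Since $\cA z=g-w\in L^2_TH^2$, Lemma \ref{Alem} with $k=2$ bounds $\|z\|_{L^2_TX^4}$. Lemma \ref{time}, applied to $m\nabla z$, then bounds $\|z\|_{L^\infty_TX^3}$.
\end{proof}

\subsection{A priori estimates}\label{s33}

All the nonlinear estimates follow from two inequalities at fixed time. The second is used both for the time derivative of $F$ and for the contraction.

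\begin{lem}\label{Flem}
Let $h,h'$ be $M$-admissible, and let $\|v\|_{X^3},\|v'\|_{X^3}\le M$. Put $\bar h=h-h'$ and $\bar v=v-v'$. Then
\begin{align}
\|mF(h,v)\|_2&\le C_M\big(1+\|h-h_0\|_2\|v\|_{X^4}\big),\label{F1}\\
\|F(h,v)-F(h',v')\|_\cH&\le C_M\big(\|\bar h\|_1+\|\bar v\|_{X^1}+\|h-h_0\|_2\|\bar v\|_{X^2}\big).\label{F2}
\end{align}
If $h=h_0$, the product in \eqref{F1} is absent and $v\in X^4$ is not required.
\end{lem}

\begin{proof}
Multiply \eqref{F} by $m$. The first term is the product of $h_0-h$ and $mLv$ in the algebra $H^2$. The next three are products of $m\nabla v\in H^2$ with $v$, $\nabla h$ and $\nabla h_0$. The last is a constant times
\[
m^{-p}\,(h/m)^{-p-1}\,\nabla h,\qquad\text{where }m^{-p}\in H^2 .
\]
So \eqref{F1} follows from \eqref{mult}.

The functions $v$, $m\nabla v'$, $\nabla h$, $\nabla h'$, $\nabla h_0$ and $mh^{-p-1}$ are bounded by $C_M$. By the mean value theorem, $m|h^{-p-1}-(h')^{-p-1}|\le C_M|\bar h|$. Subtracting term by term, we find
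\[
m|F(h,v)-F(h',v')|\le C_M\big(|h-h_0||m\nabla^2\bar v|+|\bar h||m\nabla^2v'|+|m\nabla\bar v|+|\bar v|+|\bar h|+|\nabla\bar h|\big).
\]
Take $L^2$ norms, and use $\|h-h_0\|_{L^\infty}\le C\|h-h_0\|_2$ and $\|\bar h\|_{L^6}\|m\nabla^2v'\|_{L^3}\le C_M\|\bar h\|_1$. This proves \eqref{F2}.
\end{proof}

\begin{lem}\label{Tlem}
Let $(h,v)$ and $(h',v')$ be $M$-pairs on $[0,T]$. Then
\begin{equation}\label{lip}
\|F(h,v)-F(h',v')\|_{L^2_T\cH}\le C_M\sqrt T\,\|v-v'\|_{Y_T}.
\end{equation}
If in addition $\|v\|_{E_T}\le M$, then $g=F(h,v)$ lies in $C_T\cH$ and
\begin{equation}\label{bound}
\|g\|_{L^2_TH^2}+\|g_t\|_{L^2_T\cH}\le C_M\sqrt T .
\end{equation}
\end{lem}

\begin{proof}
The difference $\bar h$ solves the equation of Lemma \ref{transport} with zero initial value and
\[
G=(1-\delta)h'\dv\bar v-\bar v\cdot\nabla h' .
\]
By \eqref{mult}, $\|G\|_1\le C_M\|\bar v\|_{X^2}$. Hence $\|\bar h\|_{L^\infty_TH^1}\le C_M\|\bar v\|_{Y_T}$. Inserting this and \eqref{small} into \eqref{F2} gives \eqref{lip}.

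Next, \eqref{F1} and \eqref{small} give $\|g\|_{L^2_TH^2}\le C_M(\sqrt T+T\|v\|_{L^2_TX^4})$. Apply \eqref{F2} to the values of $(h,v)$ at times $t+s$ and $t$. This shows that $g\in C_T\cH$. Dividing by $s$ bounds the difference quotients of $g$ in $L^2\cH$, so that
\[
\|g_t\|_{L^2_T\cH}\le C_M\big(\|h_t\|_{L^2_TH^1}+\|v_t\|_{L^2_TX^1}+T\|v_t\|_{L^2_TX^2}\big)\le C_M\sqrt T .\qedhere
\]
\end{proof}

\subsection{Construction of the nonlinear solution}\label{s34}

\begin{proof}[Proof of Theorem \ref{refthm}]
\emph{Step 1: Existence.} Put $R=C_0(\|u_0\|_{X^3}+\|u_1\|_\cV+1)$, and let $M\ge R$ be as in Lemma \ref{hlem}. Consider
\[
\cB=\{v\in E_T:\ \|v\|_{E_T}\le R,\ \ v(0)=u_0,\ \ v\cdot n=0\text{ on }\partial\Omega\}
\]
with the metric of $Y_T$. It is complete, because the norms in $E_T$ are lower semicontinuous under weak and weak-$*$ convergence. By \eqref{F1}, $F(h_0,u_0)\in H^2$. For small $T$, the solution given by Lemma \ref{linlem}(ii) with $z_0=u_0$ and $g\equiv F(h_0,u_0)$ lies in $\cB$. So $\cB$ is not empty.

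For $v\in\cB$, take $h$ from Lemma \ref{hlem} and set $g=F(h,v)$. Then
\[
g(0)-\cA u_0=F(h_0,u_0)-\cA u_0=u_1\in\cV .
\]
By \eqref{bound}, Lemma \ref{linlem}(ii) applies with $z_0=u_0$. It gives a solution $\Phi(v)$ with
\[
\|\Phi(v)\|_{E_T}\le C_0\big(\|u_0\|_{X^3}+\|u_1\|_\cV+C_M\sqrt T\big).
\]
For $v,v'\in\cB$, the difference $\Phi(v)-\Phi(v')$ solves \eqref{lin} with zero initial value. So Lemma \ref{linlem}(i) and \eqref{lip} give
\[
\|\Phi(v)-\Phi(v')\|_{Y_T}\le C_M\sqrt T\,\|v-v'\|_{Y_T}.
\]
For small $T$, therefore, $\Phi$ is a contraction of $\cB$ into itself. Its fixed point $u$ and the corresponding $h$ solve \eqref{ref}. The regularity \eqref{refreg} is supplied by Lemmas \ref{hlem} and \ref{linlem}(ii).

\emph{Step 2: Uniqueness.} Let $(h,u)$ and $(h',u')$ be two solutions in the stated class, and enlarge $M$ so that both are $M$-pairs. The difference $u-u'$ lies in the uniqueness class of Lemma \ref{linlem}(i). That lemma and \eqref{lip} give
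\[
\|u-u'\|_{Y_{T'}}\le C_M\sqrt{T'}\,\|u-u'\|_{Y_{T'}}\qquad(0<T'\le T_*).
\]
Hence $u=u'$ on a short time interval, and $h=h'$ there by Lemma \ref{transport}.

This argument uses no property of the initial data except that $h_0$ is admissible. If the two solutions agree on $[0,t_0]$ with $t_0<T_*$, we may repeat it from $t_0$, with the same $m$ and with $h(t_0)$ in place of $h_0$. By continuity in time, they agree on $[0,T_*]$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}\label{s35}

\begin{proof}
\emph{Step 1: The initial data.} We check the hypotheses of Theorem \ref{refthm}. By \eqref{comp}, both $u_0$ and $g_2$ lie in $X^1$. Thus $\cA u_0=g_2-2\Sigma(u_0)\nabla h_0\in H^1$, and Lemma \ref{Alem} gives $u_0\in X^3$. Next,
\[
u_1+g_2=F(h_0,u_0)+2\Sigma(u_0)\nabla h_0 .
\]
By \eqref{F1} and \eqref{mult}, $m(u_1+g_2)\in H^2$, so $u_1+g_2\in\cH\cap X^1$. As $u_1\cdot n=0$, it only remains to show that $g_2\in\cH$.

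Let $\chi_j(x)=\zeta(x)(1-\zeta(x/j))\in C_c^\infty(\Omega)$. Since $h_0\le C(1+|x|)$, we have $h_0|\nabla\chi_j|\le C$ uniformly in $j$. Therefore $|\nabla(\chi_jh_0^2g_2)|\le Ch_0(|g_2|+|g_3|)$, and
\[
\int_\Omega\chi_jh_0|g_2|^2=\int_\Omega Lu_0\cdot\chi_jh_0^2g_2=\int_\Omega\Sigma(u_0):\nabla(\chi_jh_0^2g_2)\le C\|g_1\|_{L^2}\big(\|g_2\|_{L^2}+\|g_3\|_{L^2}\big).
\]
Let $j\to\infty$. Since $h_0$ is bounded where $\zeta\ne1$, we get $g_2\in\cH$. Hence $u_1\in\cV$.

\emph{Step 2: Existence and regularity.} Let $(h,u)$ be given by Theorem \ref{refthm}, and put $\rho=h^{-1/(1-\delta)}$. The function $h$ is bounded below, and it is $C^1$ by \eqref{refreg} and \eqref{heq}. So $\rho$ is positive and $C^1$, and \eqref{ns} holds almost everywhere.

For every real $s$ we have $(h/m)^s-1\in C_TH^3$. Hence $\rho^{\gamma-1}=m^{-p}(h/m)^{-p}\in C_TH^3$. Together with $u\in C_TH^3$, this gives the decay in \eqref{ic}. If $\gamma\le2$, then $1/(1-\delta)\ge p$, so $m^{-1/(1-\delta)}\in H^3$ by \eqref{powers}, and $\rho\in C_TH^3$ in the same way.

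Since $h/m-1\in C_TH^3$, the weights $m$ and $h_0$ in \eqref{refreg} may be replaced by $h$:
\begin{gather*}
h\nabla u\in C_TH^2\cap L^2_TH^3,\qquad h\nabla^2u\in C_TH^1\cap L^2_TH^2,\\
h\nabla u_t\in C_TL^2,\qquad h\nabla^2u_t\in L^2_TL^2,\qquad\sqrt h\,u_{tt}\in L^2_TL^2 .
\end{gather*}
As $X^k\subset H^k$ and $h$ is bounded below, this proves all the assertions about $u$ in Definition \ref{def} and \eqref{reg}.

We have $\nabla h-\nabla h_0\in C_TH^2$, so $\nabla h\in C_T(D^1\cap D^2)$. In particular, $\nabla h$ is bounded in $L^6\cap L^\infty$ and $\nabla^2h$ is bounded in $H^1$. The first, second and third derivatives of $1/h$ and of $\log h$ are bounded pointwise by constant multiples of
\[
|\nabla h|,\qquad|\nabla^2h|+|\nabla h|^2,\qquad|\nabla^3h|+|\nabla h||\nabla^2h|+|\nabla h|^3 .
\]
These lie in $L^6\cap L^\infty$, $L^3$ and $L^2$ respectively, uniformly in time. Since $\rho^{1-\delta}=1/h$ and $\rho^{-1}\nabla\rho=(\delta-1)^{-1}\nabla\log h$, the rest of \eqref{reg} follows.

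\emph{Step 3: Uniqueness.} Let $(\rho',u')$ be any regular solution on $[0,T_*]$ with the same data, and put $h'=(\rho')^{\delta-1}$. The functions $\rho'$ and $\nabla\rho'$ are continuous, and so is $\rho'_t$ by the continuity equation. Hence $(h',u')$ solves \eqref{ref}. Definition \ref{def} shows that $1/h'$ is bounded and that
\[
h'_t=(1-\delta)h'\dv u'-u'\cdot\nabla h'\in L^\infty_TH^2 .
\]
Thus $h'-h_0\in C_TH^2$. Since also $\nabla^3h'\in L^\infty_TL^2$, the norms $\|h'(t)-m\|_3$ are bounded. By \eqref{mult},
\[
m\nabla u'=(m/h')\,h'\nabla u'\in L^\infty_TH^2 .
\]
Finally, $u'\in L^2_TH^4$ and $u'_t\in L^2_TL^2$. So $(h',u')$ belongs to the uniqueness class of Theorem \ref{refthm}, and $(\rho',u')=(\rho,u)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, Comm. Pure Appl. Math., 17 (1964) 35--92.

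\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, Fourier Analysis and Nonlinear Partial Differential Equations, Springer, 2011.

\bibitem{CLL} G. Cai, J. Li, B. L\"u, Global classical solutions to the compressible Navier--Stokes equations with slip boundary conditions in 3D exterior domains, arXiv:2112.05586.

\bibitem{CC} S. Chapman, T. Cowling, The Mathematical Theory of Non-Uniform Gases, Cambridge University Press, 1990.

\bibitem{CZZ} G.-Q. Chen, J. Zhang, S. Zhu, Global regular solutions of the compressible Navier--Stokes equations with nonlinear density-dependent viscosities and large initial data of spherical symmetry, arXiv:2605.17121.

\bibitem{CCK} Y. Cho, H. Choe, H. Kim, Unique solvability of the initial boundary value problems for compressible viscous fluids, J. Math. Pures Appl., 83 (2004) 243--275.

\bibitem{Dan} R. Danchin, A Lagrangian approach for the compressible Navier--Stokes equations, Ann. Inst. Fourier, 64 (2014) 753--791.

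\bibitem{LLY} Jiaxu Li, B. L\"u, B. Yuan, Local well-posedness of strong solutions to the compressible Navier--Stokes equations with degenerate viscosities and far field vacuum in 3D exterior domains, arXiv:2602.04597.

\bibitem{LX} Jinkai Li, Z. Xin, Entropy-bounded solutions to the compressible Navier--Stokes equations: with far field vacuum, arXiv:1710.06571.

\bibitem{LPZ1} Y. Li, R. Pan, S. Zhu, On classical solutions to 2D shallow water equations with degenerate viscosities, J. Math. Fluid Mech., 19 (2017) 151--190.

\bibitem{LPZ2} Y. Li, R. Pan, S. Zhu, On classical solutions for viscous polytropic fluids with degenerate viscosities and vacuum, Arch. Ration. Mech. Anal., 234 (2019) 1281--1334.

\bibitem{LM} J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems and Applications, Vols. I and II, Springer, 1972.

\bibitem{LZ} H. Liu, H. Zhong, Well-posedness of the 3-D compressible Navier--Stokes equations with density-dependent viscosities in exterior domains with far-field vacuum, arXiv:2512.07614.

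\bibitem{Majda} A. Majda, Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables, Springer, 1984.

\bibitem{Nash} J. Nash, Le probl\`eme de Cauchy pour les \'equations diff\'erentielles d'un fluide g\'en\'eral, Bull. Soc. Math. France, 90 (1962) 487--497.

\bibitem{Nir} L. Nirenberg, Remarks on strongly elliptic partial differential equations, Comm. Pure Appl. Math., 8 (1955) 649--675.

\bibitem{Sol} V. A. Solonnikov, Solvability of the initial-boundary-value problem for the equations of motion of a viscous compressible fluid, J. Soviet Math., 14 (1980) 1120--1133.

\bibitem{Stein} E. M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, 1970.

\bibitem{XZ} Z. Xin, S. Zhu, Well-posedness of three-dimensional isentropic compressible Navier--Stokes equations with degenerate viscosities and far field vacuum, J. Math. Pures Appl., 152 (2021) 94--144.

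\end{thebibliography}

\end{document}
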